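\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\PP}{{\mathsf P}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{{\textup d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
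\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Controllability of the 3D Navier--Stokes and Euler systems by a degenerate force of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 3D Navier--Stokes and Euler systems on the torus with a control acting on the twelve lowest Fourier modes. We prove that any smooth finite-dimensional projection of the velocity can be driven from rest to a prescribed value $p$ in time $T$ by a control of size $C\kappa(\|p\|+\kappa)$, where $\kappa=\nu+1/T$ and $\nu\ge0$ is the viscosity. For large $p$, this is optimal up to the constant, even among forces acting on all the modes. In particular, arbitrarily small low-mode forces control the Euler system from rest, exactly in projections and approximately in $H^{-s}$, $s>1$. The proof stores energy in a Kolmogorov flow and releases it along the unstable manifold.
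\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This paper deals with an incompressible fluid on $\T^3=\R^3/2\pi\Z^3$ that is set in motion by a control force $\eta$. After elimination of the pressure, the velocity satisfies
\begin{equation}\label{0.1}
\dot u+\nu Lu+B(u)=\eta,\qquad t\in J_T=[0,T].
\end{equation}
Here $L=-\Delta$, $B(u)=\Pi(u\cdot\nabla u)$, and $\Pi$ is the orthogonal projection in $L^2$ onto the space $H$ of divergence-free fields with zero mean. This is the Navier--Stokes (NS) system if $\nu>0$ and the Euler system if $\nu=0$. The initial condition is
\begin{equation}\label{0.2}
u(0)=0.
\end{equation}
The control takes values in a fixed finite-dimensional space $\HH$. In this introduction, $\HH$ is the first eigenspace of $L$ in $H$. It has dimension twelve and corresponds to the wave vectors of length one.

It is known that such controls can give any values to any finite number of Fourier coefficients of $u(T)$. We ask how strong the force has to be. Let $\|\cdot\|$ be the $L^2$ norm, let $\|\eta\|_\infty=\operatorname{ess\,sup}_t\|\eta(t)\|$, and let $\PP_F$ be the orthogonal projection in $H$ onto a subspace $F$.

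\begin{mt}
For any finite-dimensional subspace $F\subset H^2$, there is $C=C(F)$ with the following property. Let $\nu\ge0$, $T>0$, and $\kappa=\nu+1/T$. For any $p\in F$, there are a control $\eta\in L^\infty(J_T,\HH)$ and a smooth solution $u$ of \eqref{0.1},~\eqref{0.2} such that
\begin{equation}\label{0.3}
\PP_Fu(T)=p,\qquad \|\eta\|_\infty\le C\kappa\,(\|p\|+\kappa).
\end{equation}
Conversely, any $H$-valued force for which $\PP_Fu(T)=p$ satisfies $\|\eta\|_\infty\ge\kappa\|p\|/2$.
\end{mt}

Thus, for $\|p\|\ge\kappa$, acting through the nonlinearity costs only a constant factor more than forcing the observed modes of the linear Stokes system directly. Section~\ref{S:2} contains a more general version, valid for any set of forced wave vectors that generates $\Z^3$.

The theorem gives controllability under a bound on the force. Let $\cA(\nu,\e)$ be the set of all values $u(T)$, $T>0$, of the smooth solutions of \eqref{0.1},~\eqref{0.2} with $\HH$-valued controls such that $\|\eta\|_\infty\le\e$.

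\begin{corollary*}
Let $F$ be as above.
\begin{itemize}
\item[(a)] For any $\e>0$, we have $\PP_F\cA(0,\e)=F$, and $\cA(0,\e)$ is dense in $H^{-s}$ for any $s>1$.
\item[(b)] There are $c,C>0$, depending only on $F$, such that for $\nu>0$ and $\e\ge C\nu^2$,
$$
B_F(0,c\,\e/\nu)\subset\PP_F\cA(\nu,\e)\subset B_F(0,\e/\nu).
$$
\end{itemize}
\end{corollary*}

The number $\e/\nu$ is the amplitude of the laminar flow sustained by a force of size $\e$. By~(b), this order of magnitude is attained in every direction of $F$, however far from the forced modes. The same holds almost surely for a bounded degenerate random force and any initial state (Corollary~\ref{C:2.3}).

Control of fluids by finitely many modes goes back to Agrachev and Sarychev \cite{AS05,AS06}. Shirikyan \cite{Shi06,Shi07} proved approximate controllability and exact controllability in projections for the 3D NS system, and Nersisyan \cite{Nis10} treated the 3D Euler system; see also \cite{Ner15,GHM18}. Our starting point is the paper \cite{Ner21} of Nersesyan, where approximate controllability is obtained by linearising around a large and fast Euler trajectory. Recent progress concerns the localisation of the force in space \cite{NR,Loc26} and no-slip walls \cite{Wall26}. In these results, the size of the control is not constrained. Combined with the scaling of the Euler system, they give for the target $Mp$ a control of size $M^2$, with a constant that is not small. Corollary~(a) requires $o(M^2)$, and \eqref{0.3} gives $O(M)$.

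In finite dimension, a bracket-generating system with recurrent drift is controllable by arbitrarily small controls \cite{Bon81}. This applies to Galerkin approximations of the Euler system, but the recurrence argument is not available for the PDE. Shnirelman \cite{Shn99} connected certain Euler flows by small forces, without restricting their Fourier spectrum. To our knowledge, controllability in arbitrary projections by a force that is both degenerate and bounded was not known. This is the setting relevant to a fluid stirred at large scales by a force of fixed size as $\nu\to0$, and to the bounded noises of~\cite{KNS20}.

Our proof is in the spirit of J.-L.~Lions' idea \cite{Lio97} that instability should make control cheap. It has three stages.
\begin{enumerate}
\item If the flow is invariant in a direction $e$, then its component along $e$ is a passive scalar. Stirring and feeding it slowly, we approach a high-frequency Kolmogorov flow $W$ in time $O(1/\e)$ with a force $O(\e)$.
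\item A short control of size $\e$ breaks the invariance. It inserts a prescribed perturbation of size $\e^q$, and all its other symmetry-breaking effects are cancelled to an arbitrarily high order.
\item The force is switched off. The solution follows a chosen trajectory on the unstable manifold of $W$, and the Reynolds stress of the growing waves creates the target.
\end{enumerate}
The first stage is related to the control of transport equations in \cite{Ner21,NR}. The second adapts Sussmann's method of input symmetries \cite{Sus87}. The third uses the instability found by Meshalkin and Sinai \cite{MS61} and Grenier's expansion \cite{Gre00}. Prescribing a stress by modulated waves is an idea familiar from convex integration \cite{DS13}.

The method is three-dimensional, and it leaves energy in the high modes. We do not know whether $\cA(0,\e)$ is dense in $L^2$, nor whether the Main Theorem holds in dimension two.

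The plan is the following. In Section~\ref{S:1}, we give two conditions under which unstable trajectories can be reached at linear cost. In Section~\ref{S:2}, we check them and derive the main results. Section~\ref{S:3} shows that Kolmogorov flows have enough unstable trajectories.

\subsection*{Notation}

$H^r$, $r\in\R$, is the Sobolev space of divergence-free fields with zero mean, with norm $\|\cdot\|_r$, and $H^\infty=\cap_rH^r$. A solution is \emph{smooth} if it is continuous in time with values in $H^\infty$.

\smallskip\noindent
$B(v,w)=\Pi(v\cdot\nabla w)$ and $Q(v,w)=B(v,w)+B(w,v)$.

\smallskip\noindent
$B_X(0,R)$ is the closed ball of radius $R$ in $X$.

\smallskip\noindent
$S_T(\eta)$ is the value at time $T$ of the smooth solution of \eqref{0.1},~\eqref{0.2}. Any statement about $S_T(\eta)$ includes the existence of this solution on $J_T$.

\smallskip\noindent
A family of controls is \emph{continuous} if it is continuous in $L^1(J_T,\HH)$.

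\smallskip\noindent
$e$ is a unit vector parallel to an integer vector. A field $u$ is \emph{$e$-invariant} if $\p_eu=0$. A \emph{columnar flow} is an $e$-invariant field of the form $\theta e\in H^\infty$ with $\theta$ scalar. It is a steady solution of the Euler system.

\section{Controllability via an instability}\label{S:1}

In this section, $W=\theta e$ is a columnar flow with $|\nabla\theta|\le1$, and
$$
Av=-Q(W,v)=-\Pi\bigl(\theta\,\p_ev+(v\cdot\nabla\theta)e\bigr)
$$
is the linearised Euler operator.

\subsection{Perturbative result}

We use the classical local theory \cite{MB02}. For smooth data and bounded $\HH$-valued controls, Eq.~\eqref{0.1} has a unique smooth solution on a short interval, with bounds uniform in $\nu\in[0,1]$. The solution extends as long as its $H^3$ norm is bounded, and it depends continuously on the data and on $\eta\in L^1$. Near $W$, we need an explicit growth rate for errors.

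\begin{proposition}\label{P:1.1}
Let $\Lambda>1/2$, and let $r\ge3$ be an integer.
\begin{itemize}
\item[(i)] There is an equivalent scalar product $(\cdot,\cdot)_r$ on $H^r$ such that $(Av,v)_r\le\Lambda(v,v)_r$ for $v\in H^{r+1}$.
\item[(ii)] There is $d>0$, and for any $N>0$ there is $C>0$, with the following property. Let $\nu\ge0$, and let $U\in C([t_0,t_1],H^{r+3})$ satisfy
$$
\dot U+\nu LU+B(U)=f,\qquad \|U(t)-W\|_{C^{r+1}}\le d+Ne^{(t-t_1)/4}.
$$
Let $u_0\in H^\infty$, and assume that for $t\in[t_0,t_1]$,
$$
Y(t):=Ce^{\Lambda(t-t_0)}\|u_0-U(t_0)\|_r+C\int_{t_0}^te^{\Lambda(t-\tau)}\|f(\tau)\|_r\,\dd\tau\le d.
$$
Then the solution of \eqref{0.1} with $\eta=0$ and $u(t_0)=u_0$ is smooth on $[t_0,t_1]$, and $\|u(t)-U(t)\|_r\le Y(t)$.
\end{itemize}
The same holds on the dilated tori $\R^3/2\pi\mu\Z^3$, $\mu\ge1$, with Lebesgue measure. The constants depend only on $\Lambda$, $r$, $N$, and $\|\theta\|_{C^{r+1}}$.
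\end{proposition}

\begin{proof}
Choose orthonormal coordinates with $\p_3=\p_e$, and for small $\varrho>0$ set
$$
|v|_r^2=(v,v)_r=\sum_{|\alpha|\le r}\varrho^{2(2\alpha_1+2\alpha_2+\alpha_3)}\|\p^\alpha v\|^2.
$$
The projection $\Pi$ drops out of $(Av,v)_r$. Apply the Leibniz rule. The term $\theta\p_3\p^\alpha v$ contributes zero. As $\nabla\theta\perp e$, we have
$$
|(\p^\alpha v\cdot\nabla\theta)(\p^\alpha v\cdot e)|\le|\p^\alpha v|^2/2.
$$
In each remaining term, $v$ loses at least one derivative $\p_1$ or $\p_2$ and gains at most one $\p_3$. These terms are therefore bounded by $C\varrho|v|_r^2$, which proves~(i).

For~(ii), use~(i) with some $\Lambda'\in(1/2,\Lambda)$. The difference $z=u-U$ satisfies
$$
\dot z+\nu Lz=Az-Q(U-W,z)-B(z)-f.
$$
The usual commutator estimates give
$$
\tfrac{\dd}{\dd t}|z|_r\le\bigl(\Lambda'+C\|U-W\|_{C^{r+1}}+C|z|_r\bigr)|z|_r+|f|_r.
$$
For small $d$, the bracket is at most $\Lambda+CNe^{(t-t_1)/4}$ as long as $\|z\|_r\le2d$. We conclude by Gronwall's inequality and continuation. The Sobolev constants used here are uniform in $\mu\ge1$.
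\end{proof}

\subsection{Formulation and proof}

Given a finite symmetric set $\mathcal Z\subset\R\setminus\{0\}$, let $H^r_*$ be the subspace of $H^r$ formed by the fields whose wave vectors $\ell$ satisfy $\ell\cdot e\in\mathcal Z$. The operators $\p_e$ and $A$ are bounded on $H^r_*$.

\begin{definition}\label{D:1.2}
Let $\CC$ be a compact metric space. Solutions $U^\xi\in C((-\infty,0],H^6)$, $\xi\in\CC$, of the unforced Euler system form an \emph{unstable family} of $W$ if
\begin{equation}\label{1.1}
\|U^\xi(t)-W-e^{tA}w(\xi)\|_6\le Ce^{2\lambda_0t},\qquad t\le0,\quad\xi\in\CC,
\end{equation}
for some $\lambda_0>1/4$. Here $w$ is a continuous map from $\CC$ to the span of finitely many smooth eigenfunctions of $A$. These are required to lie in $H^6_*$ for some $\mathcal Z$ and to have real eigenvalues greater than $\lambda_0$.
\end{definition}

The inequality $2\lambda_0>1/2$ will allow us to handle quadratic errors by Proposition~\ref{P:1.1}. The first two stages of the control are described by the following conditions.

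\begin{itemize}
\item[(C$_1$)] {\sl For any $r$ and $\delta>0$, there are $C>0$ and a set $\BB$ of columnar flows, bounded in $H^\infty$ and within $H^r$-distance $\delta$ of $W$, with the following property. For $0<\e\le1$ and $0\le\nu\le\e$, some $\HH$-valued control with $\|\eta\|_\infty\le C\e$ steers $0$ to a point of $\BB$ in time at most $1/(2\e)$.}

\item[(C$_2$)] {\sl For any finite-dimensional space $G\subset H$ of trigonometric polynomials, there is an integer $q\ge1$ with the following property. Let $n\ge1$, and let $\BB$ be a set of columnar flows bounded in $H^\infty$. For small $\e>0$, any $\nu\in[0,1]$, and any $\widetilde W\in\BB$, there are an $e$-invariant field $V_0=\widetilde W+O(\e)$ and a continuous family of $\HH$-valued controls $\eta^g$, $g\in B_G(0,\e^q)$, on a common interval of length $O(\e)$, such that $\|\eta^g\|_\infty\le\e$ and $\eta^g$ steers $\widetilde W$ to
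$$
V_0+g+O(\e^n).
$$
The remainders are estimated in every $H^r$, uniformly in $\nu$, $\widetilde W$, and $g$.}
\end{itemize}
It is essential that $q$ does not depend on $n$.

\begin{theorem}\label{T:1.3}
Assume {\rm(C$_1$)} and {\rm(C$_2$)}, and let $\{U^\xi\}$ be an unstable family of $W$. For any $\delta>0$, there are $C,\e_0>0$ such that, for $0<\e\le\e_0$ and $0\le\nu\le\e$, some continuous family of controls $\eta^\xi\in L^\infty(J_{1/\e},\HH)$ satisfies
$$
\|\eta^\xi\|_\infty\le C\e,\qquad\|S_{1/\e}(\eta^\xi)-U^\xi(0)\|_3\le\delta,\qquad\xi\in\CC.
$$
\end{theorem}

\begin{proof}
{\it Step 1. Spectrum of $A$.} We have $A=A_1+A_2$, where
$$
A_1v=-\theta\p_ev-(v\cdot\nabla\theta)e,\qquad A_2v=2\nabla\Delta^{-1}(\nabla\theta\cdot\p_ev).
$$
On $H^r_*$, the operator $A_2$ gains one derivative. On the fields with $\p_ev=i\zeta v$, the operator $\lambda-A_1$ is multiplication by the matrix $(\lambda+i\zeta\theta)I+e\otimes\nabla\theta$. This matrix is invertible for $\re\lambda>0$, because $(e\otimes\nabla\theta)^2=0$. Hence
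$$
\|v\|_r\le C_\lambda\bigl(\|(\lambda-A)v\|_r+\|v\|_{r-1}\bigr),\qquad v\in H^r_*,\quad\re\lambda>0.
$$
So $\lambda-A$ is semi-Fredholm in this half-plane, and it is invertible for large $\lambda$. The spectrum of $A$ in the half-plane therefore consists of isolated eigenvalues of finite multiplicity. The same decomposition shows that the root vectors are smooth, so they do not depend on $r$.

Decreasing $\lambda_0$ slightly, we may assume that no eigenvalue has real part $\lambda_0$. Let $P$ be the finite-rank spectral projection corresponding to $\re\lambda>\lambda_0$. As $A$ is bounded, there is $\alpha>0$ such that, in every $H^r_*$,
\begin{equation}\label{1.2}
\|e^{tA}(1-P)\|\le C_re^{(\lambda_0-\alpha)t},\qquad\|e^{-tA}P\|\le C_re^{-(\lambda_0+\alpha)t},\qquad t\ge0.
\end{equation}
By density, there is a space $G\subset H^r_*$ of trigonometric polynomials that $P$ maps bijectively onto the range of $P$.

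\smallskip
{\it Step 2. A linear boundary value problem.} For $\sigma>0$ and $y$ in the range of $P$, consider the problem
$$
\dot v=Av+f\ \text{ on }J_\sigma,\qquad v(0)\in G,\qquad Pv(\sigma)=y.
$$
To solve it, integrate $Pv$ backwards from $\sigma$. This determines $v(0)\in G$. Then integrate $(1-P)v$ forwards. We write the solution as $v=v^y+\RR f$ and set
$$
\tn{v}_r=\sup_{t\in J_\sigma}e^{\lambda_0(\sigma-t)}\|v(t)\|_r.
$$
Duhamel's formula and \eqref{1.2} give, with constants independent of $\sigma$,
\begin{equation}\label{1.3}
\tn{\RR f}_r\le C_r\tn{f}_r,\qquad\tn{v^y-e^{(t-\sigma)A}y}_r\le C_re^{-\alpha\sigma}\|y\|.
\end{equation}

{\it Step 3. The background flow.} Let $q$ be given by (C$_2$) for $G$. Fix $\Lambda\in(1/2,2\lambda_0)$, and define $n$, $r_1$, and $\sigma$ by
$$
n=2q+3,\qquad r_1=4n+6,\qquad e^{-\lambda_0\sigma}=\e^{q+1}.
$$
We shall choose a large $t_*$, then a small $\delta_1$, and finally $\e_0$. Until the last paragraph of the proof, the constants $C$ do not depend on these choices. The symbols $O$ and $o$ refer to $\e\to0$ with $t_*$ and $\delta_1$ fixed, and they are uniform in $\xi$ and $\nu\le\e$.

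By (C$_1$), we steer $0$ to a columnar flow $\widetilde W$ with $\|\widetilde W-W\|_{r_1+1}\le\delta_1$. Let $V_0$ be given by (C$_2$), and let $V(t)$ be the unforced solution of \eqref{0.1} issued from $V_0$. It is $e$-invariant. Its part orthogonal to $e$ solves the 2D system with data $O(\e)$, so it remains $O(\e)$ in every Sobolev norm for $t\le\sigma=O(|\log\e|)$. The function $(V-\widetilde W)\cdot e$ then solves a transport-diffusion equation whose drift, source, and initial value are $O(\e)$. Thus, in every $H^r$,
\begin{equation}\label{1.4}
V(t)=\widetilde W+O(\e^{1/2}),\qquad t\in J_\sigma.
\end{equation}

{\it Step 4. Choice of the perturbation.} The linearisation of \eqref{0.1} around $V$ is $\dot v=(A+D_0+D_1)v$, where
$$
D_0=-Q(\widetilde W-W,\cdot),\qquad D_1=-\nu L-Q(V(t)-\widetilde W,\cdot).
$$
Since $\widetilde W-W$ is columnar, $D_0$ has norm at most $C\delta_1$ in $H^r_*$ for $3\le r\le r_1$. By \eqref{1.3}, the operator $E=(1-\RR D_0)^{-1}$ is then well defined for small $\delta_1$, and $E-1$ has norm at most $C\delta_1$ with respect to $\tn{\cdot}_r$. By \eqref{1.4}, the operator $D_1:H^{r+2}_*\to H^r_*$ has norm $O(\e^{1/2})$. Put
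$$
y=e^{-t_*A}w(\xi),\qquad v=\sum_{j=0}^{2n-1}(E\RR D_1)^jEv^y.
$$
Then $\|y\|\le Ce^{-\lambda_0t_*}$ and $v(0)\in G$. The error in the linearised equation is $-D_1(E\RR D_1)^{2n-1}Ev^y$, which involves a loss of $4n$ derivatives. Therefore
\begin{gather}
\tn{\dot v-(A+D_0+D_1)v}_3=O(\e^n),\label{1.5}\\
\tn{v-e^{(t-\sigma)A}y}_6\le(C\delta_1+o(1))\|y\|.\label{1.6}
\end{gather}
In particular, $\tn{v}_6\le C\|y\|$. So $g=v(0)$ satisfies $\|g\|\le C\e^{q+1}\le\e^q$, and it depends continuously on $\xi$. We apply the control $\eta^g$ of (C$_2$), and we use no force afterwards.

\smallskip
{\it Step 5. Free evolution.} Restart time at the end of this control, so that $u(0)=V(0)+v(0)+O(\e^n)$. By \eqref{1.5}, the function $U=V+v$ solves \eqref{0.1} with a force $f$ such that
$$
\|f(t)\|_3\le C\|y\|^2e^{2\lambda_0(t-\sigma)}+O(\e^n).
$$
We have $\Lambda<2\lambda_0$, and hence $\e^ne^{\Lambda\sigma}\le\e$. So Proposition~\ref{P:1.1} applies on $J_\sigma$ with $r=3$ and $Y(t)\le C\|y\|^2+O(\e)$. Together with \eqref{1.1}, \eqref{1.4}, and \eqref{1.6}, it gives
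$$
\|u(\sigma)-U^\xi(-t_*)\|_3\le Ce^{-2\lambda_0t_*}+C\delta_1+o(1).
$$
Now apply the proposition to $U^\xi$ on $[-t_*,0]$, with $f=\nu LU^\xi$. By \eqref{1.1}, the number $N$ can be taken independent of $t_*$. We obtain
$$
\|u(\sigma+t_*)-U^\xi(0)\|_3\le Ce^{(\Lambda-2\lambda_0)t_*}+Ce^{\Lambda t_*}\delta_1+o(1),
$$
provided that the right-hand side is at most $d$. Choosing $t_*$, $\delta_1$, and $\e_0$ in this order, we make it smaller than $\min\{d,\delta\}$.

The size of the whole control is at most $C\e$, where now $C$ depends on $\delta_1$. Its duration is independent of $\xi$ and at most $1/(2\e)+O(|\log\e|)$. An initial period of rest makes the duration equal to $1/\e$.
\end{proof}

\section{Proof of the Main Theorem}\label{S:2}

\subsection{More general formulation}

Let $\KK\subset\Z^3\setminus\{0\}$ be a finite symmetric set that generates the group $\Z^3$. From now on, $\HH$ is the space of all fields in $H$ with wave vectors in $\KK$.

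\begin{theorem}\label{T:2.1}
Let $s>1$ and $\delta>0$, and let $\CC\subset H^{-s}$ be compact. There is $C>0$ such that, for any $\nu\ge0$, $T>0$, and $M\ge C\kappa$, some continuous family of controls $\eta^\xi\in L^\infty(J_T,\HH)$ satisfies
$$
\|\eta^\xi\|_\infty\le C\kappa M,\qquad\|S_T(\eta^\xi)-M\xi\|_{-s}\le\delta M,\qquad\xi\in\CC.
$$
\end{theorem}

Fix non-parallel vectors $\ell_1,\ell_2\in\KK$, and let $e$ be a unit vector orthogonal to both. We use the Kolmogorov flows
\begin{equation}\label{2.1}
W=|m|^{-1}\cos(m\cdot x)\,e,\qquad m=n_1\ell_1+n_2\ell_2,
\end{equation}
where $n_1,n_2\ge1$ are integers. They satisfy (C$_1$) and (C$_2$), as we show in the next two subsections. The following result is proved in Section~\ref{S:3}.

\begin{theorem}\label{T:2.2}
For $s$, $\delta$, and $\CC$ as above, there are a flow $W$ of the form \eqref{2.1}, an unstable family $\{U^\xi\}_{\xi\in\CC}$ of $W$, and a number $c_0>0$ such that $\|c_0^{-1}U^\xi(0)-\xi\|_{-s}\le\delta$ for all $\xi\in\CC$.
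\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:2.1}]
By Theorems~\ref{T:2.2} and~\ref{T:1.3}, for $\e\le\e_0$ and any viscosity $\tilde\nu\le\e$, there is a continuous family of controls of size $C\e$ whose solutions satisfy $\|\tilde u(1/\e)-c_0\xi\|_{-s}\le c_0\delta$. Take
$$
\omega=M/c_0,\qquad\e=\kappa/\omega,\qquad\tilde\nu=\nu/\omega.
$$
This is allowed if $M\ge c_0\kappa/\e_0$. The function $u(t)=\omega\tilde u(\omega t)$ solves \eqref{0.1} with viscosity $\nu$ and a control of size $C\e\omega^2=C\kappa M/c_0$. It is within distance $\delta M$ of $M\xi$ at time $1/\kappa\le T$. It remains to add an initial period of rest.
\end{proof}

\begin{proof}[Proof of the Main Theorem and the Corollary]
Apply Theorem~\ref{T:2.1} with $s=2$, $\CC=B_F(0,2)$, and $\delta$ so small that $\|\PP_Fz\|\le1$ whenever $\|z\|_{-2}\le\delta$. Take $M=\|p\|+C\kappa$. The continuous map
$$
\xi\mapsto\xi+M^{-1}\bigl(p-\PP_FS_T(\eta^\xi)\bigr)
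$$
sends $\CC$ into itself. By Brouwer's theorem, it has a fixed point, and this gives \eqref{0.3}. The energy inequality $\frac{\dd}{\dd t}\|u\|+\nu\|u\|\le\|\eta\|$ implies that
$$
\|u(T)\|\le\min\{T,\nu^{-1}\}\|\eta\|_\infty\le2\kappa^{-1}\|\eta\|_\infty.
$$
This proves the lower bound and the second inclusion in~(b). The first inclusion follows from \eqref{0.3} with $T=1/\nu$. For~(a), take $\nu=0$ and $T$ large in \eqref{0.3} and in Theorem~\ref{T:2.1} with $M=1$.
\end{proof}

Here is a consequence for random forces. Leray--Hopf solutions are understood to satisfy the strong energy inequality.

\begin{corollary}\label{C:2.3}
Let $F$, $c$, $\nu$, and $\e$ be as in Corollary~{\rm(b)}. Let $\eta$ be a random force whose restrictions $\eta(j+\cdot)|_{J_1}$, $j=0,1,\dots$, are i.i.d.\ in $L^2(J_1,\HH)$, with a law whose support is $\{\|\eta\|_\infty\le\e\}$. Then almost surely, for every Leray--Hopf solution $u$ of \eqref{0.1} with any initial state in $H$, the set of limit points of $\PP_Fu(t)$ as $t\to\infty$ contains $B_F(0,c\e/\nu)$ and is contained in $B_F(0,\e/\nu)$.
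\end{corollary}

\begin{proof}
The energy inequality gives $\limsup_{t\to\infty}\|u(t)\|\le\e/\nu$. Let $\eta_p$ be a control of size at most $\e$ that steers $0$ to a state with projection $p\in B_F(0,c\e/\nu)$. Precede it by a long interval of zero force, so that the total length is an integer.

Suppose that, at a late time, $\eta$ is sufficiently close in $L^2$ to a shift of this control. By the energy inequality, $\|u\|_1$ is small at some point of the first interval. By the small-data theory, it stays small until the end of that interval. Stability of strong solutions in $H^1$ and weak-strong uniqueness then show that $\PP_Fu$ ends close to $p$; see \cite{RRS16} for these classical facts. By the Borel--Cantelli lemma, almost surely this happens infinitely often, for every accuracy and every $p$ in a countable dense set.
\end{proof}

\begin{remark}
The assumption on $\KK$ is necessary, since the wave vectors of $S_T(\eta)$ lie in the group generated by $\KK$. For $\nu=0$, the symmetry $u(t)\mapsto-u(-t)$ shows that any two values of $\PP_Fu$ are joined by a smooth solution with an arbitrarily small control. For $\|p\|\ge\nu>0$, the least action $\inf\int_0^T\|\eta\|^2\dd t$ needed to reach $\PP_Fu=p$ from rest, with $T$ free, lies between $2\nu\|p\|^2$ and $C\nu\|p\|^2$. This follows from the energy inequality and from \eqref{0.3} with $T=1/\nu$.
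\end{remark}

\subsection{Checking Condition (C$_1$)}

Let $\Psi_i=\lspan\{\cos(\ell_i\cdot x),\sin(\ell_i\cdot x)\}$. We call a \emph{shear} any field $X=e\times\nabla\psi$ with $\psi\in\Psi_1\cup\Psi_2$. Both $X$ and $\psi e$ belong to $\HH$, and $B(X)=0$. Consider the scalar problem
\begin{equation}\label{2.2}
\p_t\vartheta+\hat v\cdot\nabla\vartheta-\alpha\Delta\vartheta=\hat g,\qquad\vartheta(0)=0,\qquad t\in J_1.
\end{equation}
Here $\hat v$ and $\hat g$ are smooth and compactly supported in time in $(0,1)$, each $\hat v(t)$ is a shear, and $\hat g(t)\in\Psi_1+\Psi_2$. The solution $\vartheta_\alpha$ is $e$-invariant and has zero mean.

First let $\alpha=0$. Let $\Phi$ belong to the group generated by the flows of the shears, and let $\psi\in\Psi_1+\Psi_2$. Transporting by $\Phi$, adding $\psi$, and transporting back changes $\vartheta$ into $\vartheta+\psi\circ\Phi$. So $\vartheta_0(1)$ can be any element of the span of the functions $\psi\circ\Phi$. The $C^\infty$ closure of this span is invariant under the group, and hence under the operators $X\cdot\nabla$. We have
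$$
(e\times\nabla e^{i\ell_j\cdot x})\cdot\nabla e^{i\ell\cdot x}=-e\cdot(\ell_j\times\ell)\,e^{i(\ell+\ell_j)\cdot x}.
$$
Starting from $\ell=\ell_1$, we add $\ell_2$ a total of $n_2$ times, and then $\ell_1$ a total of $n_1-1$ times. None of the coefficients vanishes, so the closure contains $\cos(m\cdot x)$.

Fix $\hat v$ and $\hat g$ with $\|\vartheta_0(1)e-W\|_r<\delta$. The functions $\vartheta_\alpha$, $\alpha\in[0,1]$, are bounded in every Sobolev space and converge to $\vartheta_0$ as $\alpha\to0$. So there is $\tau\in(0,1/2]$ such that the set $\BB=\{\vartheta_\alpha(1)e:0\le\alpha\le\tau\}$ lies within $H^r$-distance $\delta$ of $W$. Put $\omega=\e/\tau$ and $\alpha=\nu/\omega\le\tau$. Then
$$
u(t)=\omega\hat v(\omega t)+\vartheta_\alpha(\omega t)e
$$
solves \eqref{0.1},~\eqref{0.2} with the $\HH$-valued control
$$
\eta(t)=\bigl(\omega^2\p_t\hat v+\nu\omega L\hat v+\omega\hat ge\bigr)(\omega t).
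$$
We have $\|\eta\|_\infty\le C\e$ and $u(\tau/\e)\in\BB$, which proves (C$_1$).

\subsection{Checking Condition (C$_2$)}

{\it Step 1. Expansion of the solution.} Let $\mathfrak A$ be the tensor algebra over $\R X_0\oplus\HH$, where $X_0$ is a formal letter. It acts on the continuous polynomial maps $\varphi:H^\infty\to H^\infty$ through the homomorphism $\pi_\e$ defined by
$$
(\pi_\e(X_0)\varphi)(u)=-\e\,D\varphi(u)(\nu Lu+B(u)),\qquad(\pi_\e(h)\varphi)(u)=\e^2D\varphi(u)h.
$$
For $a\in\mathfrak A$, set $E_\e(a)=(\pi_\e(a)\,\mathrm{Id})(\widetilde W)$. If $a$ is a word of length $j$, then $E_\e(a)=O(\e^j)$.

Let $\mathfrak A_n$ be the quotient of $\mathfrak A$ by the words of length greater than $n$. As a vector space, we identify it with the span of the other words. Let $\mathfrak g\subset\mathfrak A_n$ be the nilpotent Lie algebra generated by $X_0$ and $\HH$. For $h_1,\dots,h_k\in B_\HH(0,1)$ and $t\in(0,\infty)^k$, put
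\begin{equation}\label{2.3}
\Phi(t)=\exp(t_1(X_0+h_1))\cdots\exp(t_k(X_0+h_k))\in\exp\mathfrak g.
\end{equation}
Consider the control that takes the values $\e h_1,\dots,\e h_k$ on successive intervals of lengths $\e t_1,\dots,\e t_k$. For small $\e$, the solution issued from $\widetilde W$ stays in a bounded set of $H^\infty$. By Taylor's formula on each interval, its final state is
\begin{equation}\label{2.4}
E_\e(\Phi(t))+O(\e^{n+1}),
\end{equation}
uniformly for bounded $t$, $\nu\in[0,1]$, and $\widetilde W\in\BB$.

\smallskip
{\it Step 2. Translations as Lie brackets.} Let $\HH_0=\HH$ and $\HH_{j+1}=\HH_j+\lspan Q(\HH_j,\HH_j)$. Since $\KK$ generates $\Z^3$, the union of these spaces is dense in $H$. This follows from \cite[Theorem~2.3]{Ner21}, which concerns smaller spaces; see also \cite{Ner15}. The union is a translation-invariant space of trigonometric polynomials, so it splits according to the pairs of wave vectors $\pm\ell$. Being dense, it contains all the trigonometric polynomials in $H$.

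Let $\p_g$ denote the derivative along a constant $g\in H^\infty$. If $\pi_1(Z_i)=\p_{g_i}$ for $i=1,2$, then
$$
\pi_1([Z_1,[Z_2,X_0]])=-\p_{Q(g_1,g_2)}
$$
for every $\nu$. Replacing $\pi_1$ by $\pi_\e$ multiplies a bracket of length $j$ by a power of $\e$ with exponent at most $2j$. Hence there are an integer $q_0=q_0(G)$ and linear maps $Z_\e$ from $G$ to the Lie polynomials of degree at most $q_0$ such that
$$
\pi_\e(Z_\e g)=\p_g,\qquad\|Z_\e\|\le C\e^{-2q_0}.
$$
The coefficient of the word $X_0$ in $Z_\e g$ is zero. We take $q=2q_0+1$, and we may assume that $n\ge q_0$. For $\|g\|\le\e^q$, we have $Z_\e g=O(\e)$. Note that $\sum_{j\le n}\p_g^j\,\mathrm{Id}/j!=\mathrm{Id}+g$, and that non-empty words annihilate constants. So for any fixed $a\in\exp\mathfrak g$,
\begin{equation}\label{2.5}
E_\e(a\exp(Z_\e g))=E_\e(a)+g+O(\e^{n+1}).
\end{equation}
The remainder accounts for the finitely many words discarded in $\mathfrak A_n$.

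\smallskip
{\it Step 3. Symmetrisation.} This step follows \cite{Sus87}. Call $a\in\exp\mathfrak g$ \emph{regular} if $a=\Phi(t)$ for some map \eqref{2.3} that is a submersion at $t$. The elements $X_0+h$, $\|h\|\le1$, generate $\mathfrak g$. So regular elements exist, by Krener's form of Chow's theorem \cite{Kre74}. A product of regular elements is regular.

The translations of $\T^3$ along $e$ form a circle group $\Gamma$. It acts isometrically on $\HH$. Letting it fix $X_0$, we obtain an action on $\mathfrak A_n$ by graded automorphisms that preserves regularity. As $\mathfrak g$ is finite-dimensional, some finite subgroup $\Gamma'\subset\Gamma$ has the same fixed vectors in $\mathfrak g$ as $\Gamma$.

Suppose that $a$ is regular and that the homogeneous components $Y_i$ of $\log a$ are $\Gamma$-invariant for $i<j$. Consider the regular element $a'=\prod_{\gamma\in\Gamma'}\gamma a$, with the factors in any order. By the Campbell--Hausdorff formula, the component of $\log a'$ of degree $i\le j$ equals $\sum_\gamma\gamma Y_i$ plus brackets of invariant elements. It is therefore invariant. By induction on $j$, there is a regular $\Gamma$-invariant element $a_0$.

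\smallskip
{\it Step 4. Conclusion.} Put $V_0=E_\e(a_0)=\widetilde W+O(\e)$. The operators $L$ and $B$ commute with $\Gamma$, and $\Gamma$ fixes both $a_0$ and $\widetilde W$. So $V_0$ is $e$-invariant. Since $a_0$ is regular, for small $Z\in\mathfrak g$ we can write $a_0\exp Z=\Phi(t(Z))$ with $t(Z)$ smooth. Let $\eta^g$ be the control corresponding to $t(Z_\e g)$. Its duration is $\e$ times the coefficient of $X_0$ in $a_0$, and so does not depend on $g$. Now (C$_2$) follows from \eqref{2.4} and \eqref{2.5}.

\section{Density property}\label{S:3}

In this section, we prove Theorem~\ref{T:2.2}.

\smallskip
{\it Step 1. Reduction.} Since $\CC$ is compact, we can replace each $\xi$ by its Fourier truncation $\xi'$ to a fixed finite symmetric set $\mathcal N\subset\Z^3\setminus\{0\}$, with an error at most $\delta/3$. The vectors $m$ in \eqref{2.1} have infinitely many directions. We fix one such that, in an orthonormal basis $e_1$, $e_2=m/|m|$, $e_3=e$, each $\ell\in\mathcal N$ satisfies
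\begin{equation}\label{3.1}
\ell\parallel e_3\qquad\text{or}\qquad(\ell\cdot e_1)(\ell\cdot e_2)\ne0.
\end{equation}
We shall let $\mu=|m|$ tend to infinity along this direction.

Set $y=\mu x$, and write $y=(y_1,y_2,y_3)$ in the above basis. The substitution $U(t,x)=\mu^{-1}\widehat U(t,\mu x)$ preserves the Euler system. It turns $W$ into the flow $\widehat W=\theta e_3$, $\theta=\cos y_2$, on the dilated torus. In this section, $A$ is the linearisation at $\widehat W$. For functions of $y_2$, a prime is the derivative and $\lag\cdot\rag$ is the average.

\smallskip
{\it Step 2. Unstable waves.} Let $\kk=(k\sin\chi,\beta,k\cos\chi)$, where $0<k^2\le1/2$ and $\beta$, $\chi$ are small. We look for eigenfunctions $e^{i\kk\cdot y}\varphi(y_2)$ of $A$, with $\varphi$ of period $2\pi$ and eigenvalue $\lambda=ck\cos\chi$, $c>0$. Let $v=\sum_nv_ne^{i(n+\beta)y_2}$ solve the Rayleigh equation
\begin{equation}\label{3.2}
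(c+i\theta)(k^2v-v'')=i\theta v.
\end{equation}
Direct substitution shows that we obtain an eigenfunction by setting
\begin{equation}\label{3.3}
e^{i\beta y_2}\varphi=\Bigl(h\sin\chi,\ v,\ h\cos\chi-\frac f{\cos\chi}\Bigr),\quad f=\frac{\theta'v}{k(c+i\theta)},\quad h=\frac{iv'}k+f.
\end{equation}
The corresponding pressure amplitude is $i(c+i\theta)h\cos\chi$. If $v\not\equiv0$, then the second component of the linearised equation shows that $h\not\equiv0$.

Put $K_n=k^2+(n+\beta)^2$, $\rho_n=1-K_n^{-1}$, and $\omega_n=K_nv_n$. For $\beta$ small in terms of $k$, we have $\rho_0<0$ and $\rho_n>0$ for $n\ne0$. Equation \eqref{3.2} becomes
\begin{equation}\label{3.4}
c\,\omega_n+\tfrac i2(\rho_{n-1}\omega_{n-1}+\rho_{n+1}\omega_{n+1})=0.
\end{equation}
Let $\JJ$ be the symmetric operator on $\ell^2(\Z\setminus\{0\})$ whose only non-zero entries are $\JJ_{n,n\pm1}=\frac12\sqrt{\rho_n\rho_{n\pm1}}$. Let $\bb$ be the vector whose only non-zero entries are $\bb_{\pm1}=\frac12\sqrt{\rho_{\pm1}}$. The equations with $n\ne0$ give
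$$
(\sqrt{\rho_n}\,\omega_n)_{n\ne0}=-i\rho_0\omega_0(c+i\JJ)^{-1}\bb.
$$
Since $\JJ$ exchanges even and odd indices, the equation with $n=0$ reduces to
\begin{equation}\label{3.5}
|\rho_0|\,\bigl((c^2+\JJ^2)^{-1}\bb,\bb\bigr)=1.
\end{equation}
The left-hand side has a negative derivative in $c>0$. It is at most $|\rho_0|\|\bb\|^2/c^2$. By Jensen's inequality, it is at least $|\rho_0|\|\bb\|^2/(c^2+\|\JJ\bb\|^2/\|\bb\|^2)$. For $\beta=0$, there is therefore a unique positive root, and
\begin{equation}\label{3.6}
0<\frac{1-k^2}{2(1+k^2)}-\frac{\rho_1\rho_2}4\le c^2\le\frac{1-k^2}{2(1+k^2)}.
\end{equation}
By the implicit function theorem, it extends to an analytic function $c(k,\beta)$, even in $\beta$, near the segment $\{0<k^2\le1/2,\ \beta=0\}$. We normalise by $v_0=1$. By \eqref{3.2}, the profile $\varphi=\varphi_\kk$ is smooth and depends analytically on $\kk$ in every $C^r$.

For $k^2=1/3$ and $\beta=0$, we have $\rho_1=1/4$ and $\rho_2=10/13$. So \eqref{3.6} gives
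\begin{equation}\label{3.7}
(ck)^2\ge\frac13\cdot\frac{21}{104}=\frac7{104}>\frac1{16}.
\end{equation}
Hence there is $\lambda_0>1/4$ such that $\lambda>\lambda_0$ for all $\kk$ near $(0,0,3^{-1/2})$.

\smallskip
{\it Step 3. Reynolds stresses.} Write $\varphi_\perp=(\varphi_1,0,\varphi_3)$, and define the symmetric matrix
\begin{equation}\label{3.8}
R=\lag\re\varphi\otimes\bar\varphi\rag+\frac{e_3\otimes z+z\otimes e_3}{2\lambda},\qquad z=\lag\theta'\re(\varphi_\perp\bar\varphi_2)\rag.
\end{equation}
The second term will account for the distortion of $\widehat W$ by the wave. The energy identity $\lambda\lag|\varphi|^2\rag+z_3=0$ shows that $R$ has zero trace. We claim that there are four distinct vectors $\kk_j$ near $(0,0,3^{-1/2})$ whose matrices $R_j$ span the space
$$
\mathcal V=\{R=R^{\mathsf T}:\ \operatorname{tr}R=0,\ R_{12}=0\}.
$$

First let $\beta=0$. Then $v$ is even, while $f$ and $h$ are odd. By \eqref{3.3}, we have $R_{12}=R_{23}=0$ and
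$$
R_{11}=\lag|h|^2\rag\sin^2\chi,\qquad R_{22}=\lag|v|^2\rag,\qquad R_{13}=\lag|h|^2\rag\sin\chi\cos\chi+C_k\tan\chi,
$$
where $C_k$ does not depend on $\chi$. So $R_{13}$ is odd in $\chi$, and it is non-zero at some small $\chi_0$. The matrices corresponding to $\chi=0,\pm\chi_0$ span $\{R\in\mathcal V:R_{23}=0\}$.

Now let $\chi=0$. Then $\varphi_1=0$, so $R\in\mathcal V$, and
$$
R_{23}=-k^{-1}I(k,\beta),\qquad I(k,\beta)=\sum_n(n+\beta)|v_n|^2.
$$
It suffices to find $k$ near $3^{-1/2}$ with $\p_\beta I(k,0)\ne0$. By analyticity, it is enough to check this inequality for small $k$. Eliminating the indices $|n|\ge2$ from \eqref{3.4}, we get
$$
|v_{\pm1}|=\frac{1-K_0}{2K_{\pm1}(c+\rho_{\pm1}\gamma_\pm)},\qquad\gamma_\pm=\frac{c\rho_{\pm2}}4\bigl[(c^2+\JJ_\pm^2)^{-1}\bigr]_{\pm2,\pm2}>0.
$$
Here $\JJ_\pm$ is the part of $\JJ$ with indices $\pm n\ge2$. The coefficients $v_n$ with $\pm n\ge2$ contain the factor $\rho_{\pm1}$. These formulas express $I$ as an analytic function of $(c,k,\beta)$ near $(2^{-1/2},0,0)$.

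For $c=2^{-1/2}$ and $k=0$, we have $K_{\pm1}=1\pm2\beta+O(\beta^2)$, $\rho_{\pm1}=\pm2\beta+O(\beta^2)$, and $\gamma_\pm=\gamma_0+O(\beta)$ with $\gamma_0>0$. Hence
$$
|v_{\pm1}|^2=\tfrac12\mp2(1+\gamma_0/c)\beta+O(\beta^2),\qquad I=-(2+4\gamma_0/c)\beta+O(\beta^2).
$$
Moreover, $\p_\beta c(k,0)=0$, and $c(k,0)\to2^{-1/2}$ as $k\to0$ by \eqref{3.6}. So $\p_\beta I(k,0)$ has a negative limit as $k\to0$. This proves the claim.

If $\ell$ satisfies \eqref{3.1}, then $\mathcal V\ell+\R\ell=\R^3$. Indeed, $\mathcal V+\R\,\mathrm{Id}$ consists of all the symmetric matrices with $R_{12}=0$. In the first case of \eqref{3.1}, use the entries $R_{13},R_{23},R_{33}$; in the second, use $R_{11},R_{22},R_{13}$. Solving mode by mode, we find real trigonometric polynomials $a_j(x)$, depending linearly on $\xi'$, such that
\begin{equation}\label{3.9}
\xi'=-\Pi\diver\sum_{j=1}^4\lambda_j^{-1}a_jR_j,
\end{equation}
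where $\lambda_j$ is the eigenvalue at $\kk_j$. For a constant $\Omega>0$, put
$$
b_j=\Omega+\frac{a_j}{2\Omega}=\sum_\ell b_{j\ell}e^{i\ell\cdot x}.
$$
Then $b_j^2=\Omega^2+a_j+a_j^2/(4\Omega^2)$. We fix $\Omega$ so large that
\begin{equation}\label{3.10}
\Bigl\|\xi'+\Pi\diver\sum_j\lambda_j^{-1}b_j^2R_j\Bigr\|_{-s}\le\delta/3,\qquad\xi\in\CC.
\end{equation}

{\it Step 4. The unstable family.} From now on, all estimates are uniform in $\xi$ and in large $\mu$. Choose $\kk_j^\mu\in\mu^{-1}\Z^3$ with $\kk^\mu_j\to\kk_j$, put $\kk_{j\ell}=\kk_j^\mu+\ell/\mu$, and define
$$
w=2\re\sum_{j,\ell}b_{j\ell}\,e^{i\kk_{j\ell}\cdot y}\varphi_{\kk_{j\ell}}(y_2),\qquad V_1(t)=e^{tA}w.
$$
We solve recursively the equations
\begin{equation}\label{3.11}
\dot V_n-AV_n=-\sum_{i=1}^{n-1}B(V_i,V_{n-i}),\qquad n\ge2.
\end{equation}
Each $V_n$ can be taken as a sum of a bounded number of terms $e^{\lambda t}e^{i\kk\cdot y}\psi(y_2)$. In these terms, $\lambda\ge n\lambda_0$, the vector $\kk$ is bounded, and the profile $\psi$ is bounded in every $C^r$.

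Indeed, fix $\Lambda\in(1/2,2\lambda_0)$. For a given $\kk$, the space of fields $e^{i\kk\cdot y}\psi(y_2)$ is preserved by $\Pi$, and $A$ is bounded on its divergence-free part. On this space, the $H^r$ norm is uniformly equivalent to $\mu^{3/2}\|\psi\|_{H^r(\T)}$. So Proposition~\ref{P:1.1}(i) and the Lax--Milgram lemma give the following bound on profiles:
\begin{equation}\label{3.12}
\|(\lambda-A)^{-1}\|_{H^r(\T)\to H^r(\T)}\le C_r,\qquad\lambda\ge2\lambda_0.
\end{equation}
This allows us to solve \eqref{3.11} term by term.

Let $a=\mu^{-(s-1)/3}$, and fix $n_0\ge2$ such that $\mu^{3/2}a^{n_0+1}\le a^3$. On $(-\infty,0]$, the function
$$
U_{\rm ap}=\widehat W+\sum_{n=1}^{n_0}a^nV_n
$$
solves the Euler system up to a force whose $H^6$ norm is at most $Ca^3e^{2\lambda_0t}$. Also, $\|U_{\rm ap}-\widehat W\|_{C^7}\le Ca$. For large $\mu$, we apply Proposition~\ref{P:1.1} with $r=6$ on $[t_0,0]$, taking $u_0=U_{\rm ap}(t_0)$. We then let $t_0\to-\infty$ along a subsequence. By compactness and the local theory in $H^6$, we obtain an exact solution $\widehat U\in C((-\infty,0],H^6)$ with
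$$
\|\widehat U(t)-U_{\rm ap}(t)\|_6\le Ca^3e^{2\lambda_0t}.
$$
In particular, uniformly in $y$,
\begin{equation}\label{3.13}
\widehat U=\widehat W+aV_1+a^2V_2+O(a^3e^{2\lambda_0t}).
\end{equation}
The vectors $\kk_{j\ell}$ have non-zero third components, and $w$ is continuous in $\xi$. So for each fixed large $\mu$, the corresponding solutions $U^\xi$ on $\T^3$ form an unstable family of $W$.

\smallskip
{\it Step 5. The large-scale flow.} Let $c_0=a^2\mu^{-2}$. Integrating the Euler system on $\T^3$ over $(-\infty,0]$ and using \eqref{3.13}, we get
\begin{equation}\label{3.14}
c_0^{-1}U^\xi(0)=c_0^{-1}W-\Pi\diver\bigl(a^{-1}\TT_1(\mu x)+\TT_2(\mu x)+O(a)\bigr),
\end{equation}
where the remainder is estimated in $L^\infty$, and
\begin{align*}
\TT_1&=\int_{-\infty}^0(\widehat W\otimes V_1+V_1\otimes\widehat W)\,\dd t,\\
\TT_2&=\int_{-\infty}^0(V_1\otimes V_1+\widehat W\otimes V_2+V_2\otimes\widehat W)\,\dd t.
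\end{align*}
We have $\|c_0^{-1}W\|_{-s}\le Ca^{-2}\mu^{1-s}=Ca$. The tensor $\TT_1(\mu x)$ is bounded and its frequencies are at least of order $\mu$. So $a^{-1}\TT_1(\mu x)=O(a^2)$ in $H^{1-s}$. The remainder $O(a)$ also tends to zero in this space. It remains to show that
\begin{equation}\label{3.15}
\TT_2(\mu x)\to\sum_j\lambda_j^{-1}b_j^2R_j\quad\text{in $H^{1-s}$ as }\mu\to\infty.
\end{equation}

Each term of $\TT_2$ comes from a pair of waves in $w$. The vectors $\kk_i+\kk_j$, and the vectors $\kk_i-\kk_j$ with $i\ne j$, do not belong to $\Z e_2$. The corresponding terms have frequencies at least of order $\mu$ in $x$, so they tend to zero.

We are left with the interaction of the wave $(j,\ell)$ with the conjugate of a wave $(j,\tilde\ell)$. We factor out its coefficient $b_{j\ell}\bar b_{j\tilde\ell}$. Its wave vector $\kk=(\ell-\tilde\ell)/\mu$ tends to zero, and its growth rate tends to $2\lambda_j$. Let $\varphi=\varphi_{\kk_j}$. The profile of its contribution to $V_1\otimes V_1$ tends to $2\re\varphi\otimes\bar\varphi$. The profile of its contribution to $-B(V_1)=-\Pi\diver(V_1\otimes V_1)$ has mean $O(|\kk|)$, and it tends to
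$$
\psi=-2\bigl(\re(\varphi_\perp\bar\varphi_2)\bigr)'.
$$
Since $\lag\psi\rag=0$ and $\psi_2=0$, the field $\Pi(e^{i\kk\cdot y}\psi)$ has profile $\psi+o(1)$, and its image under $A$ has profile $o(1)$. By \eqref{3.12}, the profile of the contribution to $V_2$ tends to $\psi/(2\lambda_j)$.

The corresponding term of $\TT_2(\mu x)$ is $e^{i(\ell-\tilde\ell)\cdot x}$ times a periodic function of $m\cdot x$. Only the mean of this function survives in $H^{1-s}$. Integration by parts gives $\lag\theta\psi\rag=2z$, with $z$ as in \eqref{3.8}. So the mean tends to
$$
\frac1{2\lambda_j}\Bigl(2\lag\re\varphi\otimes\bar\varphi\rag+\frac{e_3\otimes z+z\otimes e_3}{\lambda_j}\Bigr)=\frac{R_j}{\lambda_j}.
$$
Summing over $j$, $\ell$, and $\tilde\ell$, we obtain \eqref{3.15}. By \eqref{3.10} and \eqref{3.14}, we have $\|c_0^{-1}U^\xi(0)-\xi\|_{-s}\le\delta$ for all $\xi\in\CC$ once $\mu$ is large. Theorem~\ref{T:2.2} is proved.\qed

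\end{document}
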